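# Long-Time Dynamics of a Bose-Einstein Condensate in an Anharmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-dimensional Gross-Pitaevskii equation for a condensate oscillating in an anharmonic trap to all orders in the anharmonicity $\varepsilon$, without the Thomas-Fermi or the local harmonic approximation. For incommensurate trap frequencies and all but countably many interaction strengths, we prove that for every $M$ a truncation of this solution has error at most $\varepsilon^M$ during a time $\varepsilon^{-M}$. The amplitude may be much larger than the cloud, and the motion can be started from the ground state by a uniform force pulse. Its damping therefore vanishes to every order. The theory is applied to an anharmonic waveguide.

---

In a parabolic trap a displaced condensate oscillates rigidly and forever, whatever the interaction [1]. Anharmonicity couples this motion to the shape of the cloud. Ott, Fortágh and Zimmermann [2] described the coupling by following the classical orbit, replacing the trap by its local parabola, and using the Thomas-Fermi scaling solutions [3]. Their model accounts for a waveguide experiment in which no damping of the center of mass was detected [4]. It has no error estimate, however, and does not say for how long the neglected terms remain negligible. Later work gave leading frequency shifts [5,6]. One-dimensional simulations found coherent motion in some regimes and dephasing or damping in others [7,8], and Ref. [7] left open whether damping always sets in eventually.

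Rigorous results are available for related problems. Nonlinear wave packets have been controlled up to the Ehrenfest time [9], solitons for a fixed power of the small parameter [10], and ground states in slowly driven traps to first order in the driving rate [11]. Normal-form and KAM theorems for trapped equations treat small solutions with adjustable linear terms [12]. The closest result on very long times is that of Bambusi and Maspero [13], who proved that the mechanical energy of a soliton is almost conserved for any power of the small parameter. They use the slowness of the soliton compared with its internal frequencies. A trapped condensate has no such separation of time scales.

Here we control the whole wave function, to arbitrary order and for arbitrarily long polynomial times. The difficulty is that in three dimensions the differences of Bogoliubov frequencies cannot be expected to avoid the harmonics of the oscillation. We bypass them by using the number of quasiparticles, which is changed only by resonances with *sums* of frequencies, as in Krein's theory of parametric resonance [14]. We first exclude these resonances and construct the solution. We then state and prove the error bound, discuss its scope, and turn to the waveguide.

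We set $\hbar$ and the atomic mass equal to one and write the Gross-Pitaevskii equation (GPE) as

$$
i\partial_t\psi=\big[H+E(t)\cdot x+|\psi|^2\big]\psi,\qquad H=-\tfrac12\nabla^2+U,\qquad U(x)=\varepsilon^{-2}u(\varepsilon x). \tag{1}
$$

The coupling is absorbed in the $L^2$ norm, $\|\psi\|^2=g>0$. The uniform field $E$ vanishes unless stated otherwise. The parameter $\varepsilon$ is the ratio of the oscillator length to the length on which the trap departs from a parabola. We assume that $u$ is smooth, that each of its derivatives is polynomially bounded, and that

$$
u(x)=\tfrac12\sum_{j=1}^3\omega_j^2x_j^2+O(|x|^3),\qquad u\ge c|x|^2,\qquad \nabla^2u\le C(1+u). \tag{2}
$$

Throughout, $c$ and $C$ are positive constants independent of $\varepsilon$. The oscillation is excited along the first $m$ axes, where $m=1$, $2$ or $3$. Incommensurability means that

$$
n\cdot\omega\ne0\quad\text{for all nonzero } n\in\mathbb Z^m\times\mathbb N_0^{3-m}. \tag{3}
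$$

The harmonics of the oscillation form the set $\Gamma=\mathbb Z\omega_1+\dots+\mathbb Z\omega_m$.

Errors are measured in the domain $X$ of $H$, with norm $\|f\|_X=\|f\|+\|Hf\|$. Integration by parts gives

$$
\|Hf\|^2=\tfrac14\|\nabla^2f\|^2+\|Uf\|^2+\int U|\nabla f|^2-\tfrac12\int(\nabla^2U)|f|^2 .
$$

By (2), $\|f\|_X$ therefore controls $\|\nabla^2f\|$ and $\|Uf\|$ for small $\varepsilon$. Hence $X$ is an algebra and

$$
\|f\|_\infty\le C\|f\|_X,\qquad \big\||x|f\big\|^2\le C\|f\|\,\|f\|_X. \tag{4}
$$

For smooth $E$, the operator $H+E(t)\cdot x$ has the fixed domain $X$ and generates a unitary evolution that preserves it. A contraction argument then gives a unique solution of (1) in $X$, which continues as long as its $X$ norm is bounded.

Following Refs. [2,15], we pass to a frame moving along a path $R(t)=q(t)/\varepsilon$:

$$
\psi=e^{i(\dot R\cdot y+\beta)}\varphi(y,t),\qquad y=x-R,\qquad \dot\beta=\tfrac12|\dot R|^2-U(R)-E\cdot R-\mu, \tag{5}
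$$

with $\beta(0)=0$. The GPE becomes

$$
i\partial_t\varphi=\big[-\tfrac12\nabla^2+W+F\cdot y-\mu+|\varphi|^2\big]\varphi, \tag{6}
$$

where

$$
W=\frac{u(q+\varepsilon y)-u(q)-\varepsilon y\cdot\nabla u(q)}{\varepsilon^2},\qquad F=\frac{\ddot q+\nabla u(q)}{\varepsilon}+E. \tag{7}
$$

The wave function of Ref. [2] results from setting $F=0$, keeping the quadratic part of $W$, and making the Thomas-Fermi approximation. We keep all terms and fix $R$ and $\mu$ by

$$
\|\varphi\|^2=g,\qquad \int y|\varphi|^2=0,\qquad \operatorname{Im}\langle\varphi_0,\varphi\rangle=0. \tag{8}
$$

Here $\varphi_0$ is the unique positive ground state of mass $g$ for $H_0=-\frac12\nabla^2+\frac12\sum_j\omega_j^2y_j^2$ [16]. It is an even Schwartz function, and we denote its chemical potential by $\mu_0$.

Small deviations from $\varphi_0$ are governed by $L_-=H_0+\varphi_0^2-\mu_0$ and $L_+=L_-+2\varphi_0^2$. The first is nonnegative with kernel spanned by $\varphi_0$, and the second is positive. Kohn's theorem takes the form

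$$
L_-(y_j\varphi_0)=-\partial_j\varphi_0,\qquad L_+\partial_j\varphi_0=-\omega_j^2y_j\varphi_0. \tag{9}
$$

With $\sigma_3=\operatorname{diag}(1,-1)$, the Bogoliubov operator acting on $\mathbf f=(f,\bar f)^T$ is

$$
\mathcal L_0=\sigma_3(H_0-\mu_0)+V,\qquad V=\varphi_0^2\begin{pmatrix}2&1\\-1&-2\end{pmatrix}.
$$

Its eigenvalue zero has algebraic multiplicity two, corresponding to $i\varphi_0$ and $\partial_g\varphi_0\propto L_+^{-1}\varphi_0$. On the $\sigma_3$-orthogonal complement of these vectors, $\langle\cdot,\sigma_3\mathcal L_0\cdot\rangle$ is a scalar product equivalent to the quadratic form of $H_0$. In this scalar product $\mathcal L_0^{-1}$ is compact and self-adjoint. The remaining spectrum thus consists of real pairs $\pm\Omega$, with Schwartz eigenfunctions that we normalize to $\sigma_3$-norm $\pm1$.

Let $c_k$ be the expansion coefficients of a vector in this complement. Then $\sum|\Omega_k||c_k|^2$ is equivalent to the squared form norm, and $\sum|\Omega_k|^{-1}|c_k|^2$ to the squared dual norm. By interpolation, $\sum|c_k|^2$ is equivalent to the squared $L^2$ norm.

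By (9), the $\omega_j$ are Bogoliubov frequencies for every $g$. Let $\mathcal S$ be the list of positive frequencies after one copy of each of $\omega_1,\dots,\omega_m$ has been removed. We call $g$ *nonresonant* if

$$
\Omega+\Omega'\notin\Gamma\qquad\text{for all }\Omega,\Omega'\in\mathcal S. \tag{10}
$$

Taking $\Omega'=\Omega$ shows that then also $\Omega\notin\Gamma$.

*All but countably many $g$ are nonresonant.* To prove this, note that $\varphi_0/\sqrt g$ and $\mu_0$ are analytic in $g\ge0$, by the implicit function theorem and the positivity of $L_+$ on $\varphi_0^\perp$. On the spectral subspace of a positive eigenvalue, $\sigma_3$ defines a positive scalar product in which $\mathcal L_0$ is Hermitian. By Rellich's theorem [17], the frequencies locally form analytic branches. They stay away from zero locally, since the multiplicity of that eigenvalue is constant.

Fix $\gamma\in\Gamma$. Near any $g\ge0$ only finitely many branches can contribute to $\Omega+\Omega'=\gamma$. The couplings at which this resonance occurs are therefore locally the zeros of an analytic function, a finite product of factors $\Omega+\Omega'-\gamma$. By connectedness they either form a discrete set or fill $[0,\infty)$. In the second case, two branches in $\mathcal S$ satisfy $\Omega+\Omega'\equiv\gamma$ near $g=0$.

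At $g=0$ these branches equal $n\cdot\omega$ and $n'\cdot\omega$, with nonzero $n,n'\in\mathbb N_0^3$. By (3), $n$ and $n'$ have components only along the first $m$ axes, and both levels are simple. Since the Kohn branches were removed, each of $n,n'$ contains at least two quanta. First-order perturbation theory with the oscillator eigenfunctions $h_n$ gives

$$
\frac{d\Omega}{dg}\Big|_{g=0}=2\int h_0^2h_n^2-\int h_0^4=\Big[2\prod_{j=1}^3 4^{-n_j}\binom{2n_j}{n_j}-1\Big]\int h_0^4. \tag{11}
$$

The factors in the product are $1,\frac12,\frac38,\dots$ for $n_j=0,1,2,\dots$, and they decrease. With two or more quanta the product is at most $\frac38$. Both branches thus have negative slope, and their sum cannot be constant. Each $\gamma$ excludes only a discrete set of couplings, and $\Gamma$ is countable, which proves the claim. From now on $g$ is nonresonant.

We construct the motion as a Lindstedt series in $\varepsilon$ and in complex amplitudes $z_1,\dots,z_m$ and their conjugates. The amplitudes evolve as $z_j(t)=z_je^{i\nu_jt}$, where $\nu_j=\omega_j+\dots$ is a real series in $\varepsilon$ and the $|z_k|^2$. The time derivative is replaced by

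$$
D=\sum_{j=1}^m i\nu_j\big(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}\big).
$$

To leading order, $D$ multiplies the monomial $z^k\bar z^{k'}\varepsilon^l$ by $i\gamma$, where $\gamma=\sum_j(k_j-k_j')\omega_j\in\Gamma$.

Suppose first that $\nu$ and a real-valued series $q$ without constant term are given. We show that (6) and (8) determine unique series $\varphi=\varphi_0+\dots$, $\mu=\mu_0+\dots$ and $F$, with $\mu$ and $F$ real-valued.

For the moment allow $\mu$ to be complex. Write the terms of total degree $n$ in $\varphi$ and $\mu$ as $a+ib$ and $\mu'+i\mu''$, where $a,b,\mu',\mu''$ are real-valued series. The coefficients of each monomial must satisfy

$$
L_+a+i\gamma b+(F\cdot y-\mu')\varphi_0=r_1,\qquad L_-b-i\gamma a-\mu''\varphi_0=r_2, \tag{12}
$$

with prescribed values of $\langle\varphi_0,a\rangle$, $\langle y_j\varphi_0,a\rangle$ and $\langle\varphi_0,b\rangle$. The sources are Schwartz functions determined by $q$ and by terms of lower degree. There are five scalar unknowns and five constraints, and $H_0^{-1}$ is compact. The problem is therefore Fredholm of index zero, and we need only exclude homogeneous solutions.

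For a homogeneous solution, pairing the second equation with $\varphi_0$ and $y_j\varphi_0$ gives $\mu''=0$ and $\langle\partial_j\varphi_0,b\rangle=0$, by (9). Pairing the first with $\partial_j\varphi_0$ then gives $F=0$. Two cases remain.

- If $\gamma=0$, then $b=0$ and $a=\mu'L_+^{-1}\varphi_0$. The constraint $\langle\varphi_0,a\rangle=0$ forces $\mu'=0$.
- If $\gamma\neq0$, put $b'=b+i\mu'\varphi_0/\gamma$. The vector $(a+ib',a-ib')^T$ is zero or an eigenvector of $\mathcal L_0$ with eigenvalue $-\gamma$. By (10) it can only be a Kohn mode, with $a\propto\partial_j\varphi_0$. The constraint $\langle y_j\varphi_0,a\rangle=0$ excludes this. Hence $a=b'=0$, and $\langle\varphi_0,b\rangle=0$ gives $\mu'=0$.

Thus (12) is uniquely solvable, and repeated application of $H_0^{-1}$ shows that the solution is a Schwartz function. Finally, $0=D\|\varphi\|^2=-2g\operatorname{Im}\mu$, so $\mu$ is real-valued.

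It remains to choose $q$ and $\nu$ so that (7) holds with $E=0$. Differentiating $\int y|\varphi|^2=0$ twice gives $gF=-\int\nabla W|\varphi|^2$. The required equation is therefore

$$
D^2q+\nabla u(q)=\varepsilon F=-\frac1g\int\big[\nabla u(q+\varepsilon y)-\nabla u(q)\big]|\varphi|^2\,dy. \tag{13}
$$

Its right side is divisible by $\varepsilon^2$, by (8). We begin with $q_j=\operatorname{Re}z_j$ for $j\le m$ and $q_j=0$ otherwise.

At degree $n$, the right side involves $q$ only through degree $n-1$ and $\nu$ through degree $n-2$. Each new coefficient of $q_j$ is multiplied by $\omega_j^2-\gamma^2$. By (3), this factor vanishes only for $j\le m$ and the monomials $z_j\prod_i|z_i|^{2k_i}\varepsilon^l$ and their conjugates. We set these coefficients to zero. The corresponding equations determine the terms of degree $n-1$ in $\nu_j$, through $D^2z_j=-\nu_j^2z_j$.

These terms are real. Indeed, if $q$ and $\nu$ have real coefficients, conjugating the coefficients alone maps (6) and (8) to themselves. By uniqueness, $\varphi$, $\mu$ and $F$ then have real coefficients too, and the induction continues.

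We truncate $q,\nu,\varphi,\mu$ at degree $N$, substitute $z_j(t)$, and insert the result in (5). The resulting wave function is denoted by $\Psi_N(x,t)$.

The same construction produces a pulse that starts the oscillation. Let $\chi(\tau)$ be smooth, equal to zero for $\tau\le0$ and to one for $\tau\ge1$. We introduce a rate $\eta$ as a further formal variable, put $\tau=\eta t$, and replace $D$ by $\tilde D=D+\eta\partial_\tau$. We prescribe the path $\tilde q=q(\chi z,\chi\bar z,\varepsilon)$ and keep $\nu$ unchanged.

The new derivative raises the degree, so it enters only the sources in (12). We again obtain unique series $\tilde\varphi,\tilde\mu,\tilde F$, and we define $E$ by truncating

$$
\varepsilon E=\varepsilon\tilde F-\tilde D^2\tilde q-\nabla u(\tilde q) \tag{14}
$$

at degree $N$. By uniqueness, the new series agree with the old ones for $\tau\ge1$, and with the old ones at $z=0$ for $\tau\le0$. Hence $E$ vanishes outside $0<t<1/\eta$. Its leading term is the resonant pulse $E_j=2\varepsilon^{-1}\eta\,\omega_j\chi'(\eta t)\operatorname{Im}z_j(t)$. The associated truncated wave function $\tilde\Psi_N$ equals $\Psi_N$, up to a constant phase, once the pulse has ended.

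We can now state the main result.

> **Theorem.** Assume (2) and (3), and let $g>0$ lie outside the countable set of resonant couplings. Fix $0<\sigma\le1$ and $M\ge1$. There are $K$, $N$ and $\varepsilon_0>0$ such that the following holds for all $0<\varepsilon<\varepsilon_0$ and all $z\in\mathbb C^m$ with $|z|\le\varepsilon^\sigma$.
>
> (a) Every solution of (1) with $E=0$ and $\|\psi(0)-\Psi_N(0)\|_X\le\varepsilon^K$ satisfies
> $$\|\psi(t)-\Psi_N(t)\|_X\le\varepsilon^M,\qquad 0\le t\le\varepsilon^{-M}. \tag{15}$$
>
> (b) Let $\psi(0)$ be the positive ground state of mass $g$ in the anharmonic trap $U$, and apply the pulse (14) with $\eta=\varepsilon^{\sigma/3}$. Then (15) holds with $\tilde\Psi_N$ in place of $\Psi_N$.

For the proof we put $\delta=\varepsilon^\sigma$, $\eta=\delta^{1/3}$ and $\rho=\eta^N$, and consider only $0\le t\le\varepsilon^{-M}$. The notation $A\lesssim B$ means $A\le C\varepsilon^{-pM}B$, where $C$ may depend on $N$ but *the exponent $p$ does not*. Any such loss can be compensated by a positive power of $\rho$ when $N$ is large.

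Let $\Psi$ stand for either $\Psi_N$ or $\tilde\Psi_N$, and let $\varphi$ and $\mu$ now denote the corresponding truncated quantities. All coefficients of $\varphi$ are Schwartz functions, and the Taylor remainders of $W$ grow polynomially in $y$. With $W$ and $F$ given exactly by (7), the residual in (6) and its time derivative are thus $O(\eta^{N+1}/\varepsilon)$ in every Schwartz seminorm. The residual $r$ of $\Psi$ in (1) consequently obeys

$$
\|r\|+\|\partial_tr\|\lesssim\rho,\qquad\text{while}\qquad \|\Psi\|_\infty\le C,\quad \|\partial_t\Psi\|_\infty\lesssim1. \tag{16}
$$

The central step concerns the linearized equation

$$
i\partial_tf=\big[H+E\cdot x+2|\Psi|^2\big]f+\Psi^2\bar f. \tag{17}
$$

We will show that its solutions satisfy

$$
\|f(t)\|\lesssim\|f(t')\|\qquad\text{for } t'\le t. \tag{18}
$$

By density it suffices to treat data in $X$. In the moving frame, (17) reads $i\partial_t\mathbf f=\mathcal L(t)\mathbf f$, where $\sigma_3\mathcal L(t)$ is symmetric. The difference $\mathcal L-\mathcal L_0$ consists of $\sigma_3$ times a real potential of polynomial growth, plus multiplication by a Schwartz matrix.

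Let $P^0$ be the spectral projection of $\mathcal L_0$ on $\mathcal S$. Let $e_i^0$ denote the $2m+2$ functions

$$
i\varphi_0,\qquad \partial_g\varphi_0,\qquad -\partial_j\varphi_0,\qquad -i\omega_jy_j\varphi_0\quad(j\le m).
$$

In the mode expansion of $\mathbf f=(f,\bar f)^T$, the negative-frequency coefficients are conjugate to the positive ones. The pairings $\operatorname{Im}\langle e_i^0,f\rangle$ determine the components along the zero modes and the removed Kohn modes. The norm equivalence established above therefore gives

$$
c\|f\|^2\le\langle P\mathbf f,\sigma_3P\mathbf f\rangle+\sum_i\big(\operatorname{Im}\langle e_i,f\rangle\big)^2\le C\|f\|^2 \tag{19}
$$

for $P=P^0$ and $e_i=e_i^0$. This remains true if $P$ and the $e_i$ are changed by $O(\delta)$ in norm. The first term is the number of quasiparticles. We shall choose $P(t)$ so that it is almost conserved, and control the other terms separately.

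To handle the unbounded potential we use the algebra $\mathcal K$ of operators $B$ for which $\langle y\rangle^lB\langle y\rangle^l$ is bounded for every $l$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. This class is preserved by multiplication with polynomials.

The resolvent $G(\zeta)=(\mathcal L_0-\zeta)^{-1}$ satisfies, for every real $l$,

$$
\big\|\langle y\rangle^lG(\zeta)\langle y\rangle^{-l}\big\|\le \frac{C_l}{1+|\zeta|} \tag{20}
$$

on any circle or vertical line that avoids the spectrum. To see this, note that $\langle y\rangle^l\mathcal L_0\langle y\rangle^{-l}$ differs from $\sigma_3H_0$ by a first-order operator with bounded coefficients. Multiplied by $(\sigma_3H_0-\zeta)^{-1}$, that operator has norm $O(|\operatorname{Im}\zeta|^{-1/2})$. A Neumann series proves (20) for large $|\operatorname{Im}\zeta|$. For bounded $\zeta$ we use compactness of the resolvent. The weight creates no new eigenvalues, because tempered eigenfunctions are Schwartz functions.

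The same bound holds for the resolvent $G_0$ of $\sigma_3(H_0-\mu_0)$. Let $\Pi=\operatorname{diag}(1,0)$. Subtracting the contour formulas for the spectral projections of the two operators expresses $P^0-\Pi$ as a multiple of $\int G(\zeta)VG_0(\zeta)\,d\zeta$ along a vertical line, plus a finite-rank operator with Schwartz kernel. By (20) the integral converges absolutely in each weighted norm. Hence

$$
P^0-\Pi\in\mathcal K. \tag{21}
$$

Next let $Y\in\mathcal K$ satisfy $Y=P^0Y(1-P^0)$, and let $\gamma\in\Gamma$. We need to solve

$$
[\mathcal L_0,B]-\gamma B=Y. \tag{22}
$$

The spectrum of $\mathcal L_0$ on the range of $1-P^0$ consists of $-\mathcal S$, $0$ and $\pm\omega_1,\dots,\pm\omega_m$. By (10), its translate by $\gamma$ is disjoint from $\mathcal S$. The translate is bounded above, so a vertical line and finitely many circles separate the two sets. With this contour oriented positively around $\mathcal S$, Rosenblum's formula [18]

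$$
B=\frac1{2\pi i}\int G(\zeta)\,Y\,G(\zeta-\gamma)\,d\zeta
$$

solves (22), as one checks by residues between basis vectors. The solution occupies the same block as $Y$ and lies in $\mathcal K$ by (20). The opposite off-diagonal block is treated in the same way.

For the free oscillation we now adapt Nenciu's construction of almost invariant subspaces [19]. We seek a series $P=P^0+P_1+P_2+\dots$ in $z,\bar z,\varepsilon$ such that

$$
P^2=P,\qquad \mathcal A(P):=iDP-[\mathcal L,P]=0,
$$

with the coefficients of $P_n$ and $[\mathcal L_0,P_n]$ in $\mathcal K$ for $n\ge1$.

Suppose this has been achieved through degree $n-1$, and put $B_n=\sum_{k=1}^{n-1}P_kP_{n-k}$. The truncated series commutes with its own square, so $B_n$ commutes with $P^0$. Adding

$$
-P^0B_nP^0+(1-P^0)B_n(1-P^0)
$$

makes $P^2=P$ hold through degree $n$.

Let $Y$ be the term of degree $n$ in $\mathcal A(P)$ at this stage. Its coefficients lie in $\mathcal K$, by the induction hypothesis, by (21), and because $\sigma_3$ times a potential commutes with $\Pi$. The product rule $\mathcal A(P^2)=P\mathcal A(P)+\mathcal A(P)P$ gives $Y=P^0Y+YP^0$. Thus $Y$ has only off-diagonal blocks. We cancel it, monomial by monomial, with solutions of (22). This correction does not affect $P^2=P$ at degree $n$, and the induction is complete. No difference of two frequencies in $\mathcal S$ has appeared in a denominator.

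Let $P(t)$ be the truncation at degree $N$. Since $P(t)-\Pi\in\mathcal K$, its commutator with the Taylor remainder of $W$ is bounded, and

$$
\big\|i\partial_tP-[\mathcal L,P]\big\|\lesssim\rho .
$$

The vector $P\mathbf f$ therefore solves the linearized equation up to an error $\lesssim\rho\|f\|$. It lies in the domain of $\mathcal L(t)$, since $P-\Pi$ has bounded commutator with $\mathcal L_0$ and produces rapid decay. The exact linearized evolution conserves the $\sigma_3$ form, so

$$
\Big|\frac d{dt}\langle P\mathbf f,\sigma_3P\mathbf f\rangle\Big|\lesssim\rho\|f\|^2. \tag{23}
$$

The remaining terms in (19) are controlled by varying the parameters of $e^{i\theta}\Psi_N$. These are $\theta$, $g$, and the real and imaginary parts of the initial amplitudes. The dependence on $g$ is smooth, because the finitely many problems (12) used up to degree $N$ remain invertible for neighboring $g$. Each parameter derivative $\partial\Psi_N$, taken at $\theta=0$, solves (17) up to an error $\lesssim\rho$. Since (17) conserves $\operatorname{Im}\langle f_1,f_2\rangle$ for any two solutions,

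$$
\Big|\frac d{dt}\operatorname{Im}\langle\partial\Psi_N,f\rangle\Big|\lesssim\rho\|f\|. \tag{24}
$$

Regard $q$, $\dot q$ and $\varphi$ as functions of $g$ and of the real coordinates $\xi$ of the current amplitude $z(t)$. Differentiating (5) shows that, in the moving frame, the parameter derivatives are real linear combinations of

$$
\begin{aligned}
e_\theta&=i\varphi,\\
e_\xi&=-\partial_\xi q\cdot\nabla\varphi+i(\partial_\xi\dot q\cdot y)\varphi+\varepsilon\,\partial_\xi\varphi,\\
e_g&=\partial_g\varphi+\varepsilon^{-1}\big[-\partial_gq\cdot\nabla\varphi+i(\partial_g\dot q\cdot y)\varphi\big].
\end{aligned}
$$

These functions differ from the $e_i^0$ by $O(\delta)$. For $e_g$ this uses the fact that $g$ enters (13) only at order $\varepsilon^2$.

The matrix of coefficients is block triangular, with diagonal blocks $1$, $\varepsilon^{-1}\partial\xi(t)/\partial\xi(0)$ and $1$. The map $z(0)\mapsto z(t)$ is a rotation with amplitude-dependent frequencies, so its Jacobian and the inverse Jacobian are $O(1+t)$. The remaining entries come from derivatives of $z(t)$, $R$ and $\beta$, and are $O(\varepsilon^{-2}(1+t)^2)$. The matrix and its inverse are therefore $\lesssim1$.

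Let $S$ be the supremum of $\|f\|$ on $[t',t]$. Integrating (23) and (24) and using (19), we obtain $S\lesssim\|f(t')\|+\sqrt\rho\,S$. For large $N$ and small $\varepsilon$ the last term can be absorbed. This proves (18) for the free oscillation.

During the pulse it suffices to use $P^0$ and $e_i^0$. Every correction to $\mathcal L_0$ contains a factor $z$, $\bar z$ or $\varepsilon$, so (21) gives $\|[\mathcal L,P^0]\|\le C\delta$. The first term of (19) then changes at a rate at most $C\delta\|f\|^2$. The vector $\ell_i=\operatorname{Im}\langle e_i^0,f\rangle$ obeys

$$
\dot\ell=J\ell+O(\delta\|f\|),\qquad \|e^{Jt}\|\le C(1+t),
$$

where the constant matrix $J$ describes the Kohn oscillations and the Jordan block at zero frequency. The pulse lasts for a time $1/\eta$, and $\delta=\eta^3$. Hence (19) yields $S\le C\eta^{-1}\|f(t')\|+C\eta S$. This proves (18) during the pulse, and composing the two estimates proves it throughout.

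We now return to the nonlinear equation. The difference $f=\psi-\Psi$ solves (17) with the source

$$
2\Psi|f|^2+\bar\Psi f^2+|f|^2f-r .
$$

Suppose that $\|f\|_X\le\kappa$ on an interval starting at zero, where $\kappa\le\varepsilon^M$ is a sufficiently high power of $\varepsilon$, independent of $N$. Put $d=\|f(0)\|_X+\rho$. Duhamel's formula with (4), (16) and (18) gives $\sup\|f\|\lesssim d+\kappa\sup\|f\|$, and hence

$$
\sup\|f\|\lesssim d. \tag{25}
$$

To recover the $X$ norm we differentiate in time, as in Kato's $H^2$ theory [20]; difference quotients justify this step. The function $\partial_tf$ solves the same equation (17), with a source whose norm is

$$
\lesssim\|f\|+\big\||x|f\big\|+\kappa\|\partial_tf\|+\rho .
$$

Its initial norm is $\lesssim d$. A second use of (18) gives $\sup\|\partial_tf\|\lesssim d+\sup\||x|f\|$. Solving the equation of $f$ for $Hf$ and using (4) and (25), we find

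$$
\sup\|f\|_X\lesssim d+\big(d\,\sup\|f\|_X\big)^{1/2},\qquad\text{so}\qquad \sup\|f\|_X\lesssim d. \tag{26}
$$

For large $K$ and $N$, this bound is below $\kappa/2$. By continuity it holds up to $t=\varepsilon^{-M}$. This proves (a).

To prove (b), it remains to compare $\tilde\Psi_N(0)$ with the true ground state $w$. Let $v$ be the real function $\tilde\Psi_N(0)$, rescaled to mass exactly $g$. The rescaling changes it by $\lesssim\rho$. For a number $\lambda$ tending to $\mu_0$ as $\varepsilon\to0$, we have $\|(H+v^2-\lambda)v\|\lesssim\rho$.

The potential $U+v^2$ converges locally uniformly to its harmonic counterpart and is bounded below by $c|x|^2$. By compactness and the min-max principle, the two lowest eigenvalues of $H+v^2$ converge to those of $H_0+\varphi_0^2$. Thus the lowest eigenvalue is within $\lesssim\rho$ of $\lambda$ and has a uniform gap above it. Moreover, $v$ is within $\lesssim\rho$ of the positive lowest eigenfunction of mass $g$.

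The energy $\mathcal E(w)=\langle w,Hw\rangle+\frac12\int w^4$ satisfies

$$
0\ge\mathcal E(w)-\mathcal E(v)=\langle w,(H+v^2-\lambda)w\rangle-\langle v,(H+v^2-\lambda)v\rangle+\tfrac12\|w^2-v^2\|^2 .
$$

The gap and the positivity of $w$ give $\|w-v\|\lesssim\sqrt\rho$. The chemical potential of $w$ obeys $\mu_w\le2\mathcal E(v)/g\le C$, and the maximum principle gives $w^2\le\mu_w$. Pairing the stationary equations for $w$ and $v$ with $v$ and $w$, respectively, yields $|\mu_w-\lambda|\lesssim\sqrt\rho$. Subtracting the two equations then gives $\|w-v\|_X\lesssim\sqrt\rho$. For large $N$, estimate (26) applies and completes the proof.

We comment on the meaning and the limits of the theorem. By (8) and (15), the true center of mass stays within $O(\varepsilon^{M-1})$ of the quasi-periodic path $R(t)$. The amplitude can be as large as $\varepsilon^{\sigma-1}$ oscillator lengths. For $\sigma<1$ the oscillation then carries far more energy per atom than the chemical potential, so energy conservation alone would allow the cloud to be destroyed. The interaction is essential to our argument. At $g=0$ every mode along the excited axes is resonant, and (11) shows how repulsion detunes them.

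The coupling may be weak or deep in the Thomas-Fermi regime, but $\varepsilon_0$ depends on it and we have no quantitative estimate of $\varepsilon_0$. The amplitude must be small compared with the anharmonic length $1/\varepsilon$. The theorem covers the prepared states in (a) and (b). It does not cover the sudden release used in Ref. [4], which also excites free shape oscillations. We do not claim that the series converges or that the oscillation lasts forever.

We finally apply the theory to the waveguide considered in Ref. [2],

$$
u=\tfrac12\omega_\perp^2(x_2^2+x_3^2)+\tfrac12\omega^2x_1^2+u_3x_1^3+u_4x_1^4 .
$$

For axial motion $m=1$. Conditions (2) and (3) hold when $u_3^2<2\omega^2u_4$ and $\omega_\perp/\omega$ is irrational. With the axial moments $s_k=g^{-1}\int y_1^k|\varphi|^2$, equation (13) becomes

$$
\ddot q+\omega^2q+3u_3q^2+4u_4q^3=-\varepsilon^2(3u_3+12u_4q)\,s_2-4\varepsilon^3u_4\,s_3. \tag{27}
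$$

For a Thomas-Fermi cloud of axial radius $r_1$ one has $s_2=r_1^2/7$. The first term on the right then reproduces the correction with coefficient $1/14$ found in Ref. [2]. The second is a force due to the skewness of the cloud, which a scaling ansatz cannot describe.

Let $s$ be the value of $s_2$ in the harmonic ground state. Define the susceptibility $\alpha$ by the linear response $s_2=s-\alpha h\cos\omega t$ to a potential $h\,y_1^2\cos\omega t$. It is finite by (10) and parity. The first-order part of $W$ is $3u_3(\operatorname{Re}z)y_1^2+\varepsilon u_3y_1^3$, and the odd term does not affect $s_2$ at this order. Therefore

$$
s_2=s-3u_3\alpha\operatorname{Re}z+O(\delta^2).
$$

Equation (27) gives a static displacement $-3\varepsilon^2u_3s/\omega^2$ in $q$. Collecting its resonant terms, we obtain

$$
\nu=\omega+\Big(\frac{3u_4}{2\omega}-\frac{15u_3^2}{4\omega^3}\Big)|z|^2+\frac{\varepsilon^2}{2\omega}\Big(12u_4s-\frac{18u_3^2s}{\omega^2}-9u_3^2\alpha\Big)+O(\delta^4). \tag{28}
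$$

Odd powers of $\varepsilon$ are absent because of the symmetry $(\varepsilon,y)\to(-\varepsilon,-y)$.

The first correction in (28) is the classical one. The term $12u_4s$ is the known averaging of the curvature over the cloud [6], and the term containing $\alpha$ is the back-action of the driven shape oscillation. As a check, the ideal-gas values $s=1/(2\omega)$ and $\alpha=2/(3\omega^3)$ give the shift $\varepsilon^2[3u_4/\omega^2-15u_3^2/(2\omega^4)]$. This is the standard result for the lowest transition of an anharmonic oscillator.

In conclusion, the separation of center-of-mass and internal motion in an anharmonic trap can be carried out to every order in the full three-dimensional GPE. For incommensurate trap frequencies and all but countably many couplings, the resulting wave function is accurate to any prescribed power of the anharmonicity, for a time given by any prescribed inverse power. The motion can be reached from the ground state with a uniform force, and it is undamped to all orders.
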